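\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\hf}{\tfrac12}

\begin{document}

\begin{center}
{\Large\bf Lorentz Invariance Violation and the Relativity Principle in Finsler Spacetimes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{1cm}

\begin{abstract}
A Randers particle with a constant one-form has a modified dispersion
relation, yet its action is Poincar\'e invariant up to boundary terms, so
that all observers are equivalent. We find all Finsler particles with a
finite limiting speed for which all observers are equivalent in this sense.
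The dimension $n\ge3$ is arbitrary, and neither flatness nor isotropy is
assumed. There are four explicit families: flat particles on homogeneous
cones, Randers particles with a closed one-form on spacetimes of constant
curvature, one Bogoslovsky particle in a constant crossed field, and
logarithmic particles on homogeneous plane waves. For $n\ge4$ we deduce the
list of particles with more than $n(n-1)/2+1$ symmetries. In four dimensions
it contains a curved version of Very Special Relativity, with eight
symmetries and noncommuting translations.

\vspace{0.5cm}
\begin{flushleft}
PACS numbers: 03.30.+p, 11.30.Cp, 02.40.-k
\end{flushleft}
\end{abstract}

\newpage
To test Lorentz Invariance (LI) one needs theories in which it fails in a
controlled way. The perturbative schemes \cite{Colladay,Coleman} do this by
means of preferred frames. A violation of LI need not, however, destroy the
equivalence of observers. The Very Special Relativity of Cohen and Glashow
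\cite{Cohen} keeps a proper subgroup of the Lorentz group which still brings
every massive particle to rest. Doubly Special Relativity \cite{Amelino}
deforms the boosts so that they preserve a modified dispersion relation (MDR).
Girelli, Liberati and Sindoni \cite{Girelli} associated a Finsler line element
with an MDR, but Mignemi \cite{Mignemi} observed that the deformed boosts do
not preserve it. This raises the question of which Finsler line elements are
compatible with the principle of relativity.

Two examples guide the answer. Gibbons, Gomis and Pope \cite{Gibbons} deformed
Very Special Relativity to the group DISIM$_b(2)$, which preserves the line
element $(\eta_{ij}dx^idx^j)^{(1-b)/2}(n_kdx^k)^b$ of Bogoslovsky
\cite{Bogoslovsky}, with $n_k$ null. They showed that no deformation of
ISIM$(2)$ makes spacetime curved. Chang and Li \cite{ChangLi} studied the
Randers function \cite{Randers}
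\begin{equation}\label{randers}
F=m\sqrt{\eta_{ij}y^iy^j}+\hf\kappa_iy^i ,
\end{equation}
with $\kappa_i$ constant. They found ten generators, built from
$p_i-\hf\kappa_i$, which commute with its MDR. A Lorentz transformation
preserves (\ref{randers}) itself only if it fixes $\kappa_i$ \cite{LiChang}. In
general it adds a total derivative, and the ten generators are the
corresponding Noether charges. A classification which covers this example must
therefore allow total derivatives.

The general results known to us leave this problem open. The kinematics of
Bacry and L\'evy-Leblond \cite{Bacry} are isotropic by assumption. Wang
\cite{Wang} bounded the isometry groups of positive definite Finsler metrics.
Matveev \cite{Matveev} extended his theorem to symmetries up to total
derivatives, called almost isometries in \cite{JLP}, again in the positive
definite case. For non-quadratic metrics of any signature, Egorov
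\cite{Egorov} found the sharp bound $n(n-1)/2+2$ on the number of strict
isometries. The closest work is that of Minguzzi \cite{Minguzzi}, who connected
the relativity principle with homogeneous cones. He found the three possible
geometries of a single tangent space in four dimensions, assuming that both the
line element and the volume are strictly invariant.

In this Letter we solve the problem in every dimension $n\ge3$, allowing total
derivatives and curvature and assuming no invariant volume. The symmetry of
\cite{ChangLi} becomes one case of a complete list. Flat line elements of
power type are known \cite{Bogoslovsky,Minguzzi,Goenner}. So are Bogoslovsky
particles in constant fields \cite{Maxwell} and on plane waves
\cite{Fuster,Elbistan}. To our knowledge, the completeness of the list, the
special role of $b=\hf$, and the logarithmic plane waves are new. The tools
are Vinberg's theory of cones \cite{Vinberg} and weight arguments of the kind
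used in symmetry gap problems \cite{Kruglikov}.

Let $M$ be a connected manifold of dimension $n\ge3$. By a {\em particle} on
$M$ we mean an open set $C\subset TM$ of allowed velocities and a smooth
function $F:C\to\R$, subject to three conditions:\\
(i) Finite limiting speed: each fibre $C_x$ is a nonempty open convex cone
whose closure contains no line, and it depends continuously on $x$;\\
(ii) Homogeneity: $F$ is positively homogeneous of degree one in the velocity
$y$;\\
(iii) Strong concavity: the Hessian $F''_y$ with respect to the velocity is
negative semidefinite, with kernel $\R y$.

The action is $\int F\,d\tau$, with the mass absorbed in $F$, and the momenta
$p=\partial F/\partial y$ sweep out the mass shell. Where $F>0$, condition
(iii) says that the Hessian of $\hf F^2$ is Lorentzian. We do not require
$F>0$, since a total derivative can change the sign of $F$. Two particles are
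{\em equivalent} if they differ by a change of coordinates and the addition of
a closed one-form to $F$.

A {\em symmetry} is a vector field $\xi$ on $M$ whose local flow preserves $C$
and which satisfies locally
\begin{equation}\label{sym}
\xi^k\frac{\partial F}{\partial x^k}
+y^j\frac{\partial\xi^k}{\partial x^j}\frac{\partial F}{\partial y^k}
=y^j\frac{\partial\psi}{\partial x^j}
\end{equation}
for some function $\psi(x)$. The symmetries form a Lie algebra $\fg$. An
observer is a point $x$ together with a ray of $C_x$. We say that the {\em
relativity principle} holds if the lifts of the symmetries span every tangent
space of the manifold of observers $C/\R_+$.

To write down the solutions we recall the structure of homogeneous cones. Let
$C\subset V=\R^n$ be a cone as in (i) on which its linear automorphism group
${\rm Aut}(C)$ is transitive. Then the stabilizers are compact, and the maximal
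connected triangular subgroups of ${\rm Aut}(C)$ are conjugate and simply
transitive \cite{Vinberg}. By a theorem of Ishi \cite{Ishi}, $C$ can be
realized as the set of positive definite elements in a space $V$ of real
symmetric matrices with $r\times r$ blocks. The diagonal blocks are scalars
$y_{ii}$. The blocks $y_{ji}$, $i<j$, range over linear spaces $V_{ji}$ such
that
\begin{equation}\label{ishi}
V_{kj}V_{ji}\subset V_{ki},\qquad V_{ki}V_{ji}^{\,t}\subset V_{kj}\quad(i<j<k),
\qquad ww^t=|w|^2\,1\quad(w\in V_{ji}).
\end{equation}
We regard $V_{ij}=V_{ji}$ as a subspace of $V$, write $e_i$ for the $i$th
diagonal unit block, and put $e=\sum e_i$. The block lower triangular matrices
$l$ with positive scalar diagonal blocks and $l_{ji}\in V_{ji}$ form a simply
transitive group $T$, acting by $y\mapsto lyl^t$. Let $N$ be its unipotent
part. Every $y\in C$ is $N$-equivalent to a unique diagonal element
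$\sum d_ie_i$. The pivots $d_i(y)>0$ are rational functions, and $d_1=y_{11}$.

Splitting off the first block row and column, we write
$y=(u,w,v)\in\R\oplus W\oplus U$ and $Q(w,w')=\hf(ww'^t+w'w^t)\in U$. Then
\[
C=\{u>0,\ v-Q(w,w)/u\in\Omega\},
\]
where $\Omega$ is the cone of positive definite elements of $U$. For $r=2$ this
is the usual future cone $uv>|w|^2$, $u>0$. We define three types of functions
on $C$, with $m>0$ and $\sum s_i=1$:
\begin{equation}\label{types}
\begin{array}{lll}
{\rm I}: & F_0=m\prod d_i^{s_i}, & \mbox{all } s_i>0;\\[1mm]
{\rm II}: & F_0=-m\prod d_i^{s_i}, & s_1>1,\quad s_2,\dots,s_r<0;\\[1mm]
{\rm III}: & F_0=d_1\sum_{j\ge2}c_j\log(d_j/d_1), & \mbox{all } c_j>0 .
\end{array}
\end{equation}
Below, $(t,\bx,z)$ are coordinates on $\R\oplus W\oplus U$.

\medskip\noindent{\bf Theorem 1.} {\em A particle which obeys the relativity
principle is locally equivalent to one of the following.\\
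{\rm(a)} A flat particle $F=F_0(\dot t,\dot\bx,\dot z)$ of type {\rm I}, {\rm II}
or {\rm III}.\\
{\rm(b)} A Randers particle $F=m\alpha+\beta$ on the future cones of a
Lorentzian line element $\alpha$ of constant curvature, with $d\beta=0$.\\
{\rm(c)} The Bogoslovsky particle with $b=\hf$ in a constant crossed field,
\begin{equation}\label{crossed}
F=m\,\dot t^{1/2}\big(\dot t\dot z-|\dot\bx|^2\big)^{1/4}+(\mathbf E\cdot\bx)\,\dot t .
\end{equation}
{\rm(d)} A plane wave
\begin{equation}\label{wave}
F=F_0\big(\dot t,\ \dot\bx,\ \dot z+Q(S(t)\bx,\bx)\,\dot t\,\big),\qquad
S(t)=e^{tJ}Se^{-tJ},
\end{equation}
where $F_0$ is of type {\rm III}, and $S$, $J$ are any operators on $W$ with
$Q(Sw,w')=Q(w,Sw')$ and $Q(Jw,w')=-Q(w,Jw')$.\\
Conversely, all of these are particles which obey the relativity principle.}
\medskip

We begin with the converse. Let $f$ be the restriction of $F_0$ to the
diagonal. At $y=e+\sum\delta_ie_i+\sum w_{ji}$ we have
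$d_j=1+\delta_j-\sum_{i<j}|w_{ji}|^2$ to second order. The Hessian of $F_0$ at
$e$ is therefore $f''(\delta,\delta)-2\sum_{i<j}\partial_jf\,|w_{ji}|^2$. In
all three types $\partial_jf>0$ for $j\ge2$, so it suffices to check (iii) for
$f$. For $f=c\prod d_i^{s_i}$,
\begin{equation}\label{hess}
f''(\delta,\delta)=c\Big[\Big(\sum s_i\delta_i\Big)^2-\sum s_i\delta_i^2\Big].
\end{equation}
The form $\sum s_i\delta_i^2$ equals $1$ on $e$, and the orthogonal complement
of $e$ is $\sum s_i\delta_i=0$. Thus (iii) holds exactly when $c>0$ and all
$s_i>0$, or when $c<0$ and all $s_i$ but one are negative. In the logarithmic
case, setting $d_1=1$ shows that it holds exactly when all $c_j>0$. The group
$T$ rescales $F_0$ up to a linear term, so (iii) holds on all of $C$. The
subgroup with scale factor one is transitive on rays. This settles (a).

Case (b) is clear. In case (c) we have $s=(\frac34,\frac14)$. The subgroup just
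mentioned is generated by the null rotations and by
$(t,\bx,z)\mapsto(\rho^{-1}t,\rho\bx,\rho^3z)$. These and the translations
preserve the field $\mathbf E\cdot d\bx\wedge dt$, so they are symmetries.

For (d), use $t$ as the parameter. The Lagrangian is $\varphi(\zeta)$, where
\begin{equation}\label{zeta}
\varphi=\sum_{j\ge2}c_j\log d_j\ \mbox{ on }\Omega,\qquad
\zeta=\dot z+Q(S(t)\bx,\bx)-Q(\dot\bx,\dot\bx).
\end{equation}
The quantity $\zeta$ is invariant under translations of $z$, under
$(t,\bx)\mapsto(t+\tau,e^{\tau J}\bx)$, and under
\[
\bx\mapsto\bx+q(t),\qquad z\mapsto z+Q(\dot q,2\bx+q),\qquad \ddot q+S(t)q=0 .
\]
It remains to move $\zeta$ through $\Omega$. Let $*$ be the adjoint for the
Euclidean product ${\rm tr}\,Q$ on $W$, and put
\begin{equation}\label{alg}
\mathcal A=\{B:\ Q(Bw,w')=Q(w,B^*w')\mbox{ for all }w,w'\}.
\end{equation}
This associative algebra is closed under $*$, hence semisimple, and it contains
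$S(t)$. An element $l$ of the triangular group of $\Omega$ satisfies
$Q(lw,lw')=lQ(w,w')l^t$. Conjugation by $l$ therefore preserves $\mathcal A$
and commutes with $*$ there. It is orthogonal for ${\rm tr}\,BB^*$ and has
positive eigenvalues, so it is the identity on $\mathcal A$. Hence
$(\bx,z)\mapsto(l\bx,lzl^t)$ sends $\zeta$ to $l\zeta l^t$ and adds a constant
to $\varphi$. This proves the converse.

We turn to the classification. The first step is to show, for any particle,
that a symmetry $\xi$ is zero if it vanishes at a point $o$ together with its
first derivatives. Write $\xi=\hf B(x,x)+O(x^3)$. Differentiating (\ref{sym})
in $x$ at $o$ gives $F'_y(B(h,y))=\psi''(h,y)$ for every vector $h$.
Differentiate this in $y$, put $h=y$, and use the symmetry of $B$ and $\psi''$.
The result is $F''_y(\,\cdot\,,B(y,y))=0$, so $B(y,y)=\vartheta(y)y$ with
$\vartheta$ linear. The field $\varepsilon^{-2}\xi(\varepsilon x)$ preserves
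the cones $C_{\varepsilon x}$. Letting $\varepsilon\to0$, we see that
$\vartheta(x)x$ preserves the constant cone field $C_o$. Its differential at a
point $h\in\ker\vartheta$ thus generates automorphisms
$y\mapsto y+\tau\vartheta(y)h$ of $C_o$. As $C_o$ contains no line,
$\vartheta=0$, and the 2-jet of $\xi$ vanishes.

Now $\xi$ preserves the equations of motion. This expresses
$\partial^2\xi(y,y)$ modulo $y$ linearly through the 1-jet of $\xi$, and one
more differentiation expresses $\partial^3\xi$ through the 2-jet. As for any
second order system, the 2-jet obeys a closed linear differential system, and
so $\xi=0$. Consequently $\fg$ is finite dimensional, and the isotropy algebra
$\fh$ at $o$ acts faithfully on $V=T_oM$.

The second step is to determine $F$ on this tangent space. We write $C=C_o$ and
$(XF)(y)=F'_y(Xy)$ for $X\in\mathfrak{gl}(V)$. We use only that
$\fh\subset\aut(C)$, that $XF$ is linear for $X\in\fh$ by (\ref{sym}), and that
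$\tilde\fh=\R1\oplus\fh$ satisfies $\tilde\fh y=V$ for all $y\in C$. The sum is
direct because $F$ is not linear. Let $\chi$ be the linear form on $\tilde\fh$
with kernel $\fh$ and $\chi(1)=1$. Then $XF-\chi(X)F$ is linear for all
$X\in\tilde\fh$.

The connected group generated by $\tilde\fh$ is transitive on $C$. Let $\bar H$
be the identity component of its Zariski closure. Its Lie algebra has the same
derived algebra as $\tilde\fh$ \cite{Borel}. So $\bar H$ normalizes $\tilde\fh$
and preserves $C$, which is a connected component of $\{y:\tilde\fh y=V\}$. The
identity component of a real algebraic group is the product of a compact group
and a connected triangular group \cite{Vinberg61}. The compact factor fixes a
point of $C$, so the triangular factor is transitive. We may therefore choose
the realization (\ref{ishi}) so that $T\subset\bar H$. Write the Lie algebra of
$T$ as $\fa\oplus\fn$, with $\fa$ diagonal. The equality of derived algebras
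gives
\begin{equation}\label{nh}
\fn\subset\fh,\qquad[\fa,\fh]\subset\fh .
\end{equation}

There are coordinates $\lambda_i$ on $\fa$ in which $e_i$ has weight
$\lambda_i$ and $V_{ij}$ has weight $\hf(\lambda_i+\lambda_j)$. Subscripts will
denote weight spaces. Let $X\ne0$ in $\aut(C)$ have weight $\mu\ne0$. It is
nilpotent and the stabilizer of $e$ is compact, so $Xe_i\ne0$ for some $i$. The
matrix $e^{\tau X}e_i$ is positive semidefinite for both signs of $\tau$. Hence
the quadratic form $Xe_i$ vanishes on the kernel of $e_i$, and $Xe_i\in V_{ij}$
for some $j\ne i$. Counting weights, and using positivity once more for the
sign of $\varrho$, we obtain
\begin{equation}\label{root}
\mu=\hf(\lambda_j-\lambda_i),\qquad Xe_k=0\ \ (k\ne i),\qquad
X^2e_i=\varrho\,e_j,\quad\varrho>0 .
\end{equation}
The map $X\mapsto Xe_i$ embeds the weight space in $V_{ij}$. For $i<j$ the
weight space therefore lies in $\fn$, and the map is onto.

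An element of weight zero has the form $A+K$, where $A\in\fa$ and $K$ kills
every $e_i$. The operator $K$ commutes with $\fa$ and lies in the compact
stabilizer, so its spectrum is imaginary. Since $\tilde\fh e=V$, every
$A\in\fa$ occurs in some $A+K\in\tilde\fh_0$. Let $f$ now be the restriction of
$F$ to the diagonal. The function $Af-\chi(A+K)f$ is linear and $f$ is not.
Thus $\chi(A+K)$ depends only on $A$, and we write
$\chi=\sum s_i\lambda_i$, with $\sum s_i=1$.

When $Z=A+K$ acts on a finite dimensional space, we decompose the space by the
real parts of the eigenvalues, which we call {\em levels}. On $V$ and on
$\tilde\fh$, a vector of weight $\mu$ has level $\mu(A)$. Take
$Z\in\tilde\fh_0$ with $A$ generic and let it act on $\R F\oplus V^*$. After
subtracting a linear form, $F$ has level $\chi(A)$. An element
$X\in\tilde\fh_\mu$ lowers the level of a function by $\mu(A)$. Since $A$ is
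generic, the linear form
\begin{equation}\label{key}
XF-\chi(X)F\quad\mbox{vanishes on all weight spaces of $V$ except }V_{\chi-\mu}.
\end{equation}

First take $\mu=0$. If $\chi$ is none of the $\lambda_k$, then
$d_i\partial_if=s_if$ and $f=c\prod d_i^{s_i}$. By (\ref{hess}), either $c$ and
all $s_i$ are positive, or $c<0$, one exponent $s_k$ exceeds $1$, and the
others are negative. If $\chi=\lambda_k$, then
$(d_i\partial_i-s_i)f=c_id_k$ with constants $c_i$. After subtracting a
multiple of $y_{kk}$ this gives $f=d_k\sum_{i\ne k}c_i\log(d_i/d_k)$, and these
$c_i$ are positive.

In the last two cases $\partial_kf$ is unbounded below. Suppose that a nonzero
$X\in\fh$ had weight $\hf(\lambda_k-\lambda_i)$, $i\ne k$, and put $w=Xe_i$ and
$\ell=XF$. Evaluating $X(XF)=X\ell$ at a diagonal point $d$ gives
\[
d_i\,F''_d(w,w)+\varrho\,\partial_kf(d)=\ell(w).
\]
By concavity $\partial_kf\ge\ell(w)/\varrho$, a contradiction. In particular
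$V_{ki}=0$ for $i<k$, by (\ref{nh}). We may then move the index $k$ to the
first place without disturbing (\ref{ishi}) or $T$. Now $f$ is as in
(\ref{types}), and
\begin{equation}\label{noroot}
\mbox{in types II and III, $\fh$ has no weight }\hf(\lambda_1-\lambda_i),\quad i>1 .
\end{equation}

Next take a weight $\mu=\hf(\lambda_j-\lambda_i)\ne0$ of $\fh$. By (\ref{key}),
$\fh_\mu F=0$ unless $\chi=\hf(\lambda_a+\lambda_b+\lambda_j-\lambda_i)$ for
some $a,b$. In types II and III we have $s_1\ge1$ and $j\ne1$. The equality
would then force $a=b=1$ and $s_j=\hf$, whereas $s_j\le0$. In type I it forces
$s=(\hf,\hf)$.

To treat this exception, note that $\fn$ always contains the null rotations
\begin{equation}\label{G}
G_w(u,w',v)=(0,\,uw,\,2Q(w,w')),\qquad w\in W .
\end{equation}
For $s=(\hf,\hf)$, (\ref{key}) gives $G_wF=\ell(w)u$ with $\ell\in W^*$, and
subtracting $\ell$ from $F$ makes $G_wF=0$. Thus in every case $F$ has become
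$N$-invariant, and so $F=F_0$. Moreover $\fh F_0=0$ in types I and II. This
follows from (\ref{key}), except for $s=(\hf,\hf)$, where it holds because
$\aut(C)$ only rescales $F_0$. In type III, $\fh_0F_0\subset\R u$, and the
other weight spaces of $\fh$ annihilate $F_0$.

The third step is to reconstruct $M$, which is locally the homogeneous space of
the pair $(\fg,\fh)$, with $V=\fg/\fh$. Let first $s=(\hf,\hf)$. Then
$F_0=m\sqrt{uv-|w|^2}$, so $F=m\alpha+\beta$ with $\alpha$ and $d\beta$
invariant under $\fg$. The isotropy group is transitive on the unit
hyperboloid. A tensor fixed by it therefore has a bounded orbit under the
connected Lorentz group. Boosts are diagonalizable with positive eigenvalues,
so they fix the tensor, which is thus Lorentz invariant. Applied to the
curvature and to $d\beta$, this gives case (b).

For the remaining functions of types I and II we show that $\fh$ has a
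complement $\fm$ in $\fg$ which is an abelian ideal. Any $Z=A+K\in\fh_0$ grades
$\fg$ by levels, which we write as superscripts.

The case $s=(\frac32,-\hf)$ is special. Take $(\lambda_1,\lambda_2)=(1,3)$. By
(\ref{noroot}), $\fg=\fg^0\oplus\fg^1\oplus\fg^2\oplus\fg^3$, with
$\fg^0=\fh_0$, $\fg^1/\fn\cong\R e_1$, $\fg^2\cong W$ and $\fg^3\cong\R e_2$. By
(\ref{G}) the bracket $\fn\times\fg^2\to\fg^3$ is a nondegenerate pairing. So
$e_1$ has a unique representative $P\in\fg^1$ which commutes with $\fg^2$. Then
$\fm=\R P\oplus\fg^2\oplus\fg^3$ is an abelian ideal.

In the other cases take $A$ generic in $\ker\chi$. Two of the finitely many
sums of weights considered below then have the same level only if they differ
by a multiple of $\chi$. The multiple is found by evaluating on $1\in\fa$. Let
$\nu,\nu',\nu''$ denote weights of $V$, and $\mu,\mu'$ weights of $\fh$,
including zero. We claim that
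\begin{equation}\label{res}
\chi\ne\nu+\mu-\mu',\qquad
\chi\ne\nu+\nu'-\nu''\quad\mbox{unless }\nu=\nu'=\lambda_1 .
\end{equation}
Indeed, an equality would make all $2s_i$ integers. In type I this means
$s=(\hf,\hf)$. In type II it would also give $s_1\le\frac32$, by
(\ref{noroot}), and hence $s=(\frac32,-\hf)$. Both have been treated.

By (\ref{res}), $V$ and $\fh$ have no level in common. The levels of $V$ thus
define a complement $\fm\cong V$. Since $V_{\lambda_1}$ is a line, (\ref{res})
also gives $[\fh,\fm]\subset\fm$ and $[\fm,\fm]\subset\fh$. The bracket on
$\fm$ is an $\fh$-equivariant map $R:\Lambda^2V\to\fh$. It satisfies
\begin{equation}\label{R}
R(y,y')y''+\mbox{cyclic}=0,\qquad R(V_\nu,V_{\nu'})\subset\fh_{\nu+\nu'-2\chi},
\end{equation}
the first relation being the Bianchi identity. We must show $R=0$. In type II
the coefficient of $\lambda_1$ in $\nu+\nu'-2\chi$ is at most
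$\frac32-2s_1<-\hf$, so $R=0$ by (\ref{root}).

In type I, not all $2s_i$ are integers. Suppose that $X=R(e_p,e_q)\ne0$. Its
weight is then nonzero, say $\hf(\lambda_j-\lambda_i)$. Since $s_j>0$, the
index $j$ is $p$ or $q$, and we may take $j=q$. Thus
\[
2\chi=\lambda_p+\hf(\lambda_q+\lambda_i),\qquad i\ne q .
\]
Put $w=Xe_i$, so that $Xw=\varrho e_q$. The element $Y=R(e_p,w)$ has weight
zero. The element $R(e_q,w)$ has weight $\lambda_q-\lambda_p$ and so vanishes.
The Bianchi identity now gives $Ye_q=Xw=\varrho e_q$. Since $Xe_p$ is $0$ or
$w$, equivariance gives $[X,Y]=\varrho X$. Applying $[X^2,Y]=2\varrho X^2$ to
$e_i$, we find $Ye_i=3\varrho e_i$. If $i\ne p$, then $Y=[X,R(e_p,e_i)]$, and
both factors kill $e_p$ by (\ref{root}), so $Ye_p=0$. In either case
$\chi(Y)=\varrho(s_q+3s_i)>0$, which contradicts $Y\in\fh$. Hence all
$R(e_p,e_q)$ vanish.

Next let $w=Xe_a\in V_{ba}$, with $a<b$ and $X\in\fn$ a weight vector. For
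$i\ne a$, equivariance gives $R(e_i,w)=[X,R(e_i,e_a)]=0$. By the Bianchi
identity, $Y=R(e_a,w)$ then kills every $e_i$ with $i\ne a$. If $Ye_a\ne0$,
then $\hf(5\lambda_a+\lambda_b)-2\chi$ is a weight of $V$. As all $s_i>0$, this
forces $2\chi=\hf(3\lambda_a+\lambda_b)$. But then $Y$ has weight zero, and
$\chi(Y)=0$ gives $Ye_a=0$ after all. We have shown that $R(\,\cdot\,,e)e=0$.
The group $T$ only rescales $R$, so $R(\,\cdot\,,y)y=0$ for all $y$ in the open
set $Te=C$. Thus $R(y,y')y''$ is totally skew, and the Bianchi identity gives
$R=0$.

In exponential coordinates on $\fm$, the algebra $\fg$ now consists of the
translations and the linear maps $\fh$. Hence $F=F_0(y)+\beta_i(x)y^i$, where
$\omega=d\beta$ is constant and $\fh$-invariant. For $w=Xe_a\in V_{ba}$ as
above, invariance reads
\[
\omega(w,w')=-\omega(e_a,Xw').
\]
This vanishes for $w'=e_c$ with $c\ne a$. For $w'=X'e_c\in V_{kc}$, $c<k$, it
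vanishes unless $a\in\{c,k\}$, and by symmetry unless $c\in\{a,b\}$. These
conditions give $a=c$. Then $[X,X']=0$ by (\ref{root}), so $\omega(w,w')$ is
symmetric in $w,w'$ and vanishes again. Only the components $\omega(e_a,e_b)$
and $\omega(e_a,V_{ba})$ remain. Invariance under $Z$ requires their weight to
be $2\chi$. For the first kind this means $s=(\hf,\hf)$, which is excluded. For
the second it means $s=(\frac34,\frac14)$ and
$\omega=\mathbf E\cdot d\bx\wedge dt$. We have arrived at case (a) or (c).

It remains to treat type III, where $\chi=\lambda_1$. Take $Z\in\fh_0$ with
$\lambda=(0,1,\dots,1)$. The levels of $\R e_1$, $W$ and $U$ are $0$, $\hf$ and
$1$. By (\ref{noroot}), $\fh=\fh^0\oplus\{G_w\}$, and $\fh^0e_1=0$. Choose
$P\in\fg^0$ representing $e_1$, and put $\tilde P_w=[G_w,P]$, which represents
$w$. Then
\[
\fg^0=\R P\oplus\fh^0,\qquad\fg^{1/2}=\{G_w\}\oplus\{\tilde P_w\},\qquad\fg^1=U .
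\]
We have $[P,\fh^0]\subset\fh^0$, $[G_w,G_{w'}]=0$ and
$[G_w,\tilde P_{w'}]=2Q(w,w')$. Let $D$ be the restriction of ${\rm ad}\,P$ to
$U$, and define operators $\Lambda$ and $S$ on $W$ by
$[P,\tilde P_w]=\tilde P_{2\Lambda w}+G_{(S+\Lambda^2)w}$. The Jacobi identity
for $P,G_w,\tilde P_{w'}$ reads
\[
2DQ(w,w')=4Q(w,\Lambda w')-[\tilde P_w,\tilde P_{w'}].
\]
Its symmetric part is
\begin{equation}\label{der}
DQ(w,w')=Q(\Lambda w,w')+Q(w,\Lambda w').
\end{equation}
Its skew part says that the elements $P_w=\tilde P_w+G_{\Lambda w}$ commute.
They satisfy
\begin{equation}\label{algebra}
[G_w,P_{w'}]=2Q(w,w'),\qquad[P,P_w]=P_{\Lambda w}+G_{Sw}.
\end{equation}
The Jacobi identity for $P,P_w,P_{w'}$ then gives $Q(Sw,w')=Q(w,Sw')$.

Introduce coordinates by applying $\Phi=\exp(tP)\exp(P_\bx+z)$ to $o$. By
(\ref{algebra}), the form $\Phi^{-1}d\Phi$ modulo $\fh$ is
\begin{equation}\label{theta}
\theta=\big(dt,\ \ d\bx+\Lambda\bx\,dt,\ \ dz+Dz\,dt+Q(S\bx,\bx)\,dt\big).
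\end{equation}
The cones are $\theta^{-1}(C_o)$, and $F=F_0(\theta)+\beta$ for some one-form
$\beta$. The Lie derivative of $\theta$ along $\xi\in\fg$ is $Y\theta$, where
$Y={\rm Ad}(\Phi^{-1})\xi-(\Phi^{-1}d\Phi)(\xi)$ takes values in $\fh$. Modulo
the ideal $\fg^{1/2}\oplus\fg^1$, the function $Y$ depends only on $t$. So
$F_0(\theta)$ changes by a function of $t$ times $\dot t$, which is a total
derivative. It follows that $d\beta$ is $\fg$-invariant. All levels of
$\Lambda^2V$ are positive, so $d\beta=0$.

We next remove $D$ and $\Lambda$ from (\ref{theta}). The operator $D$
normalizes $\fh^0|_U$, which has $\Omega$ as an open orbit. Hence $e^{tD}$
preserves $\Omega$. For $Y\in\fh^0$ the function $Y\varphi$ is constant, and
therefore so is $Y(D\varphi)$. The rational function $D\varphi$ is thus killed
by $[\fh^0,\fh^0]\supset\fn\cap\fh^0$. On the diagonal it is an affine
combination of the $\log d_j$. Being rational, it is constant. So $e^{tD}$
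changes $\varphi$ by a multiple of $t$, which adds a total derivative to $F$.
By (\ref{der}), the new coordinates $e^{t\Lambda}\bx$ and $e^{tD}z$ now bring
$F$ to the form (\ref{wave}), with $S(t)=e^{t\Lambda}Se^{-t\Lambda}$.

Finally, (\ref{der}) shows that ${\rm ad}\,\Lambda$ is a derivation of the
algebra (\ref{alg}) which commutes with $*$. Derivations of a semisimple
algebra are inner, so it equals ${\rm ad}\,J$ for some $J\in\mathcal A$.
Commutation with $*$ makes $J+J^*$ central, and we may replace $J$ by its skew
part. Then $S(t)=e^{tJ}Se^{-tJ}$. This is case (d), and Theorem 1 is proved.

The waves with $S\ne0$ are not flat particles in other coordinates. In
(\ref{zeta}) the momentum $\varphi'(\zeta)$ is conserved, so $\zeta$ is
constant. The form $\varphi'(\zeta)\circ Q$ is positive definite by (iii). The
equations of motion are therefore
\begin{equation}\label{eom}
\ddot\bx+S(t)\bx=0,\qquad\dot\zeta=0 .
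\end{equation}
For a system $\ddot q=\Gamma(t,q,\dot q)$, consider the tidal matrix
$\hf\frac d{dt}\Gamma_{\dot q}-\Gamma_q-\frac14\Gamma_{\dot q}^2$. Up to a
scalar factor, its trace-free part is an endomorphism of $T_xM/\R y$ which is
invariant under all point transformations, and it vanishes for straight lines
\cite{Fels}. For (\ref{eom}) the tidal matrix is block triangular, with
diagonal blocks $S(t)$ and $0$. Its trace-free part is nonzero whenever
$S\ne0$.

We now drop the relativity principle and count symmetries instead. A flat
isotropic theory with a preferred frame has $n(n-1)/2+1$ translations and
rotations, which is also the number in Wang's theorem. The following is a
relativistic counterpart of the result of \cite{Matveev}.

\medskip\noindent{\bf Theorem 2.} {\em Let $n\ge4$ and $\dim\fg>n(n-1)/2+1$.
Near every point of a dense open set, the particle is equivalent either to a
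Randers particle {\rm(b)}, which has $n(n+1)/2$ local symmetries, or to one of
the following, each of which has exactly $n(n-1)/2+2$:
\begin{align}
F&=\frac m{1-b}\,\dot t^{\,b}\big(\dot t\dot z-|\dot\bx|^2\big)^{(1-b)/2},
&&b>-1,\ b\ne0,1,\label{m1}\\
F&=m\,\dot t\,\log\Big(\frac{\dot t\dot z-|\dot\bx|^2}{\dot t^2}+\sigma|\bx|^2\Big),
&&\sigma\in\R,\label{m2}\\
F&=\frac m{1-b}\,\dot t^{\,b}\alpha^{1-b}\quad\mbox{or}\quad
F=m\,\dot t\,\log\frac\alpha{\dot t},&&b>0,\ b\ne1.\label{m3}
\end{align}
In {\rm(\ref{m3})}, $\alpha$ is the Minkowski line element of the $n-1$
coordinates other than $t$.}
\medskip

To prove this, note that at every point
\begin{equation}\label{low}
\dim\fh\ge\hf(n-1)(n-2)+1=n-1+\hf(n-2)(n-3).
\end{equation}
Every cone as in (i) has an ${\rm Aut}(C)$-invariant Riemannian metric
\cite{Vinberg}. So $\fh$ acts faithfully by Killing fields on $C/\R_+$. At a
point of an orbit of maximal dimension $k$, the isotropy acts trivially on the
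normal space, whence $\dim\fh\le k(k+1)/2$. By (\ref{low}), some orbit is open.
It contains a ball of fixed radius about each of its points, so it is also
closed. Thus $\fh$ is transitive on rays, and the second step above applies.

Put $n_{ji}=\dim V_{ji}$, so that $\sum_{i<j}n_{ji}=n-r$. The operators $K$ lie
in $\bigoplus\so(n_{ji})$, and each of the two weight spaces attached to
$V_{ji}$ has dimension at most $n_{ji}$. Therefore
\[
\dim\fh\le r-1+\sum\Big(\hf n_{ji}(n_{ji}-1)+2n_{ji}\Big)
=n-1+\hf\sum n_{ji}(n_{ji}+1).
\]
Comparison with (\ref{low}) gives $r\le3$.

If $r=3$, equality holds in (\ref{low}). Exactly one $V_{ji}$ is nonzero, and
$\fh$ contains both of its weight spaces in full. This block is $V_{32}$, by
(\ref{noroot}) in types II and III and after renumbering in type I. The two
weight spaces generate $\so(1,n-2)$ and annihilate $F_0$. So $F_0$ is as in
(\ref{m3}), and $W=0$.

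If $r=2$ and $s\ne(\hf,\hf)$, then $\fh$ has no weight
$\hf(\lambda_1-\lambda_2)$. In types II and III this is (\ref{noroot}). In type
I such an element would annihilate $F_0$ and $uv-|w|^2$, hence also $u$,
contrary to (\ref{root}). So equality holds in (\ref{low}) again, and $\fh$
contains all the rotations $\so(W)$.

In both cases equality in (\ref{low}) forces the $\fg$-orbit in $M$ to be open.
If $s=(\hf,\hf)$, then $\fh$ fixes no nonzero covector. The orbit is then open
wherever the orbit dimension is locally constant, since otherwise an invariant
function would supply such a covector. Thus the relativity principle holds on a
dense open set, and Theorem 1 applies there. The rotations $\so(W)$ force
$\mathbf E=0$ in (c). In (d) they commute with the trace-free tidal matrix, so
$S=\sigma1$. This gives the list. Each of (\ref{m1})--(\ref{m3}) is homogeneous
and has the isotropy algebra just described, which gives the stated number of
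symmetries. Theorem 2 is proved.

In four dimensions, then, a particle with more than seven symmetries is
locally, on a dense open set, either a Randers particle with ten or one of
(\ref{m1})--(\ref{m3}) with eight. The MDR of (\ref{m2}) is
\begin{equation}
4p_tp_z-|\mathbf p|^2-4\sigma|\bx|^2p_z^2=4mp_z\Big(\log\frac m{p_z}-1\Big).
\end{equation}
Its symmetries are a rotation, the dilation
$(t,\bx,z)\mapsto(t,\rho\bx,\rho^2z)$, and six generators with the nonzero
brackets
\begin{equation}
[G_a,P]=P_a,\qquad[G_a,P_c]=2\delta_{ac}P_z,\qquad[P,P_a]=\sigma G_a,
\qquad a,c=1,2 .
\end{equation}
For $\sigma=0$ this is the algebra of DISIM$_b(2)$ at $b=1$, where the
Bogoslovsky line element degenerates. For $\sigma\ne0$ the translations do not
commute, and it is the homothety algebra of a Cahen--Wallach space
\cite{Cahen}. The logarithm lets a massive particle share the homothety,
because $F$ changes only by $2m\dot t\log\rho$. There is no conflict with
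\cite{Gibbons}, which deforms the algebra at $b=0$. More generally, for $r=2$
the cones of (\ref{wave}) are those of the regular homogeneous plane waves of
Blau and O'Loughlin \cite{Blau}.

These curved models are not small perturbations of Special Relativity, since
functions of types II and III are unbounded below near the boundary of the
cone. If $F$ extends continuously to that boundary, only type I survives. Apart
from the isolated case (c), the relativity principle then allows either a
cosmological constant, as in (b), or a violation of LI which no total
derivative removes, as in (a), but not both.

We close with the invariant speeds. Under the relativity principle the isotropy
group is transitive on the rays of $C_x$. The boundary of the cone is
invariant, but no nonempty proper subset of the velocities inside it can be.
The second speed proposed in \cite{ChangLi} is a solution of $F=0$ inside the
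light cone. It is changed by boosts, as it is by adding a total derivative to
(\ref{randers}). The only invariant speed of that particle is the speed of
light.

\end{document}
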